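\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\e}{\epsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title[Polynomial bounds for sets of bounded $\VC_2$-dimension]{Polynomial bounds on the linear complexity of subsets of $\F_p^n$ of bounded $\VC_2$-dimension}
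\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry and Wolf proved that a set $A\subseteq\F_p^n$ of $\VC_2$-dimension at most $k$ agrees, outside a set of density $\delta$, with a union of atoms of a high rank quadratic factor of quadratic complexity at most $(k+o(1))\log_p(\delta^{-1})$. Sheats and Terry bounded the linear complexity of this factor by a triple exponential for linear rank functions, and by a quadruple exponential for polynomial ones. We reduce these bounds to $\delta^{-O(k)}$ and $\exp(\delta^{-O(k)})$ respectively, with the same quadratic complexity and for every prime $p$. For an arbitrary rank function, our bound consists of $O(k\log_p(\delta^{-1}))$ iterations of that function. For $k\geq 10$ we give examples showing that the exponents, the number of iterations, and the quadratic complexity are all optimal up to constant factors.

Step 1 of the proof is an inverse theorem for functions whose derivatives correlate with functions of $D$ linear forms, in which the resulting correlation does not depend on $D$. Step 2 uses it to approximate $A$ by a factor of complexity $\delta^{-O(k)}$, with no control on the rank. Step 3 removes all but logarithmically many of the quadratic forms at polynomial cost, after which high rank can be arranged cheaply.
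\end{abstract}

\maketitle

\section{Introduction}

Regularity lemmas need very large partitions in general, but much smaller ones often suffice when some configuration is forbidden. This paper determines the size of that saving for subsets of $\F_p^n$ of bounded $\VC_2$-dimension. We recall only the results closest to ours. A fuller history can be found in \cite{ST}.

\subsection{Arithmetic regularity}
Green's regularity lemma \cite{Gr05} divides $\F_p^n$ into cosets of a subspace, on most of which a given set is Fourier uniform, and its bounds are necessarily of tower type. If the set has VC-dimension at most $k$, then by a theorem of Alon, Fox, and Zhao \cite{AFZ} it is within $\delta p^n$ of a union of cosets of a subspace of index at most $\delta^{-k-o(1)}$ (see also \cite{Si}).

At the next level, the quadratic regularity lemma of Green and Tao \cite{Gr07} uses the joint level sets, or \emph{atoms}, of $\ell$ linear forms and $q$ quadratic forms. These forms make up a \emph{quadratic factor of complexity $(\ell,q)$}. In applications one also asks that the factor have rank at least $\rho(\ell+q)$, for a prescribed \emph{rank function} $\rho$. Gladkova \cite{Gl} showed that here too, general functions force $\ell$ to be of tower type.

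\subsection{Hypergraph regularity}
For the strong regularity lemma for $3$-uniform hypergraphs, the relevant restriction is bounded $\VC_2$-dimension. Under this hypothesis, and for polynomial error functions, Gishboliner, Shapira, and Wigderson \cite{GSW} lowered the bound on the vertex partition from a wowzer to a double tower. Their main tool is a cylinder regularity lemma.

\subsection{Quadratic structure theorems and main results}
Say that a quadratic factor on $G=\F_p^n$ \emph{$\delta$-approximates} $A\subseteq G$ if some union $Y$ of its atoms satisfies $|A\Delta Y|\leq\delta|G|$. Terry and Wolf showed that a set of $\VC_2$-dimension at most $k$ is $\delta$-approximated by a high rank factor of bounded complexity \cite{TW1}, and then that one may take $q\leq(k+o(1))\log_p(\delta^{-1})$ \cite{TW2}. Their bound on $\ell$ was of tower type. Sheats and Terry developed an arithmetic form of the cylinder method and obtained the following, which is the best previous bound known to us.

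\begin{theorem}[Theorem 1.3 in \cite{ST}]\label{thm:ST}
Let $p$ be an odd prime, $k\geq1$, and $\rho$ a polynomial growth function. If $\delta$ is small and $n$ is large, then every $A\subseteq\F_p^n$ with $\VC_2(A)\leq k$ is $\delta$-approximated by a factor of complexity $(\ell,q)$ and rank at least $\rho(\ell+q)$, where $q\leq(k+o(1))\log_p(\delta^{-1})$ and
$$
\ell\leq\exp_p(\exp_p(\exp_p(\exp_p(O_{k,p,\rho}(\delta^{-O_{k,p}(1)}))))).
$$
Three exponentials suffice when $\rho$ has degree $1$.
\end{theorem}

Sheats and Terry left open whether the bound on $\ell$ can be lowered, and what happens for faster rank functions. We answer both questions. A \emph{growth function} is here any nondecreasing $\rho:[0,\infty)\to[0,\infty)$. We set
$$
\rho_+(x)=x+\rho(x)\quad\text{and}\quad\rho_-(x)=\lfloor\rho(x)/16\rfloor,
$$
and a superscript $(j)$ denotes $j$-fold iteration.

\begin{theorem}\label{thm:main}
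Let $p$ be a prime, $k\geq1$ an integer, and $\kappa\in(0,1]$. Let $\delta>0$ be sufficiently small in terms of $p,k,\kappa$, and put $q_0=\lfloor(k+\kappa)\log_p(\delta^{-1})\rfloor$.

For every growth function $\rho$, every $n$, and every $A\subseteq\F_p^n$ with $\VC_2(A)\leq k$, there is a quadratic factor $\calB$ of complexity $(\ell,q)$ and rank at least $\rho(\ell+q)$ such that
\begin{enumerate}
\item $\ell+q\leq\rho_+^{(q_0)}(\delta^{-500k})$,
\item $q\leq q_0$, and
\item $\calB$ $\delta$-approximates $A$.
\end{enumerate}
In particular, suppose $\rho(x)\leq Cx^d$ for all $x\geq1$. If $d=1$, then
$$
\ell\leq\delta^{-500k-(k+1)\log_p(1+C)},
$$
and if $d\geq2$, then $\ell\leq\exp\big(O_{k,C}(\delta^{-(k+\kappa)\log_pd}\log(\delta^{-1}))\big)$.
\end{theorem}

This removes three exponentials from each bound in Theorem \ref{thm:ST}, makes the exponent linear in $k$, and allows $p=2$. Our second theorem gives matching lower bounds.

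\begin{theorem}\label{thm:lower}
Let $p$ be a prime, let $k\geq10$, and let $\delta>0$ be sufficiently small in terms of $p$ and $k$. There is an integer $q_1\geq(k/30)\log_p(\delta^{-1})$ for which the following holds. Fix $M\geq1$ and a growth function $\rho$ with $\rho(x)\geq32x$ for $x\geq1$, and let $n$ be sufficiently large.

For each item below there is a set $A\subseteq\F_p^n$ with $\VC_2(A)\leq k$ such that the item holds for every factor $\calB$ of complexity $(\ell,q)$ which $\delta$-approximates $A$.
\begin{enumerate}
\item $\ell+q\geq\delta^{-(k-5)/2}$.
\item If $\calB$ has rank at least $\rho(\ell+q)$, then $\ell\geq\rho_-^{(q_1)}(1)$.
\item If $\ell\leq M$, then $q\geq q_1$.
\end{enumerate}
\end{theorem}

Thus for $k\geq10$, the best possible bound on $\ell$ in Theorem \ref{thm:main} is as follows. The implied constants are absolute, except that they depend on $C$ in the first row.
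\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
rank function&linear complexity\\ \hline
$\rho(x)=Cx$, $C\geq0$&$\delta^{-\Theta(k)}$\\
$\rho(x)=32x^d$, $d\geq2$&$\exp(\delta^{-\Theta(k\log_pd)})$\\
$\rho(x)=32\cdot2^x$&a tower of height $\Theta(k\log_p(\delta^{-1}))$
\end{tabular}
\end{center}

The proof of Theorem \ref{thm:main} uses neither cylinder partitions nor local $U^3$ norms. Call a function on $G$ a \emph{$D$-junta} if it is invariant under translation by a subspace of codimension at most $D$. There are four steps.

\vspace{2mm}
\noindent{\bf Step 1:} Prove an inverse theorem for averages of translates of a function, weighted by juntas.

\vspace{2mm}
\noindent{\bf Step 2:} Show that if a factor $\calB$ does not $\delta$-approximate $A$, then $1_A-\E(1_A|\calB)$ satisfies the hypothesis of Step 1. An energy increment then gives an approximating factor of complexity $\delta^{-O(k)}$ and unknown rank.

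\vspace{2mm}
\noindent{\bf Step 3:} Reduce the number of quadratic forms to $q_0$, while keeping the number of linear forms polynomial.

\vspace{2mm}
\noindent{\bf Step 4:} Pass to a high rank refinement, which now takes at most $q_0$ rounds.
\vspace{2mm}

The result of Step 1 is the following. Throughout, $\omega=e^{2\pi i/p}$.

\begin{theorem}[Inverse theorem for juntas]\label{thm:junta}
Let $0<\e\leq1/2$ and $D\geq1$. For each $y\in G=\F_p^n$, let $b_y:G\to\mathbb{C}$ be a $1$-bounded $D$-junta. Suppose $f:G\to\mathbb{C}$ satisfies $\|f\|_2\leq1$ and
$$
\E_x\big|\E_yb_y(x)f(x+y)\big|^2\geq\e^2.
$$
Then there are a quadratic polynomial $P$ and a subspace $V$ of codimension $O_p(D^3\e^{-19})$ such that $\|\E(f\omega^{-P}|V)\|_2\geq\e^4/50$.
\end{theorem}

A direct use of the $U^3$ inverse theorem gives only a correlation of size $(\e p^{-D})^{O_p(1)}$. This is too weak for Step 2, where $D$ is a power of $\e^{-1}$.

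Several of our ideas have earlier sources. In Step 1, decomposing a function by the Hahn--Banach theorem and grouping quadratic phases by rank follows Gowers and Wolf \cite{GW}. Deducing off-diagonal decay from polynomial approximation is a standard device for band matrices \cite{DMS}. Step 2 uses the one-inclusion method \cite{HLW,Ha}, in the form that arises in list learning \cite{CP}. Step 3 follows the plan of Terry and Wolf \cite{TW2}, who run the argument of \cite{AFZ} on the labels of the atoms. Their reduction starts from a high rank factor with error about $\delta^{k+2}$. Ours needs no rank hypothesis and only error $\delta^2$, and both changes matter for the final bound.

We do not determine the exact constants. For $\rho=0$, the optimal exponent of $\delta^{-1}$ lies between $(k-5)/2$ and $500k$, and we have not tried to optimize the latter. We also make no claim of optimality for $k<10$.

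\subsection{Notation}
From now on $p$ is any prime, $G=\F_p^n$, and $[m]=\{1,\ldots,m\}$. We write $r=s\pm\zeta$ if $|r-s|\leq\zeta$. Averages and probabilities are uniform, and are over $G$ unless another range is given. Inner products and $L^2$ norms are normalized by averaging, and $\|\cdot\|$ is the operator norm.

For $\phi:G\to\mathbb{C}$, let $\hat\phi(\xi)=\E_x\phi(x)\omega^{-\xi\cdot x}$ and $\|\phi\|_W=\sum_\xi|\hat\phi(\xi)|$. The norm $\|\cdot\|_W$ is submultiplicative and translation invariant. By Parseval and Cauchy--Schwarz, a $1$-bounded $D$-junta $b$ has $\|b\|_W\leq p^{D/2}$. For a subspace $V$ we put $\E(\phi|V)(x)=\E_{v\in V}\phi(x+v)$. Finally, $\Delta_h\phi(x)=\phi(x+h)\overline{\phi(x)}$, $\|\phi\|_{U^2}^4=\sum_\xi|\hat\phi(\xi)|^4$, and $\|\phi\|_{U^3}^8=\E_h\|\Delta_h\phi\|_{U^2}^4$.

\subsection{Outline}
Section \ref{sec:prelim} contains definitions and quoted results. Sections \ref{sec:inverse}, \ref{sec:initial}, and \ref{sec:reduce} carry out Steps 1, 2, and 3. In Section \ref{sec:sumup} we deduce Theorem \ref{thm:main}, and in Section \ref{sec:lower} we prove Theorem \ref{thm:lower}. Two routine proofs are deferred to the Appendix.

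\section{Preliminaries}\label{sec:prelim}

This section defines $\VC_2$-dimension and quadratic factors, and lists the tools we take from the literature.

\subsection{$\VC_2$-dimension}

\begin{definition}
Let $A\subseteq G$. Elements $a_1,\ldots,a_m,b_1,\ldots,b_m\in G$ form a \emph{shattered $m\times m$ grid} if for each $S\subseteq[m]^2$ there is $c_S\in G$ such that $a_i+b_j+c_S\in A$ exactly when $(i,j)\in S$. The \emph{$\VC_2$-dimension} $\VC_2(A)$ is the largest $m\geq0$ for which such a grid exists.
\end{definition}

\subsection{Linear and quadratic factors}
A \emph{quadratic form} is a function $\sum_{i\leq j}a_{ij}x_ix_j$ on $G$, and a \emph{quadratic polynomial} is the sum of a quadratic form and an affine function. To a quadratic polynomial $P$ we attach the symmetric bilinear form
$$
B_P(x,y)=P(x+y)-P(x)-P(y)+P(0).
$$
The \emph{rank of $P$ on a subspace $U$} is the rank of $B_P$ restricted to $U\times U$, and $\rk(P)$ is its rank on $G$. Rank is subadditive, and passing to a subspace of codimension $c$ lowers it by at most $2c$.

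\begin{definition}
A \emph{quadratic factor of complexity $(\ell,q)$} is a pair $\calB=(\calL,\calQ)$, where $\calL$ is a list of $\ell$ linear forms and $\calQ$ is a list of $q$ quadratic forms. Its \emph{atoms} are the joint level sets of these forms, and $\E(\phi|\calB)$ is obtained by averaging $\phi$ over each atom. The \emph{rank} of $\calB$ is the least rank of a nontrivial linear combination of $\calQ$, or $\infty$ if $q=0$.
\end{definition}

For odd $p$ this matches the definition in \cite{ST} once redundant forms are discarded, except that there a factor with $q=0$ has rank $n$. Under that convention Theorem \ref{thm:main} holds for all sufficiently large $n$, as Theorem \ref{thm:ST} does. The following standard estimates are proved in the Appendix.

\begin{lemma}\label{lem:sums}
Let $U\leq G$, let $x\in G$, and let $P$ be a quadratic polynomial.
\begin{enumerate}[(a)]
\item $P$ is a function of at most $\rk(P)+1$ linear forms.
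\item If $P$ has rank at least $r$ on $U$, then for all $1$-bounded $\phi,\psi$,
$$
|\E_{u\in U}\omega^{P(x+u)}|\leq p^{-r/2}\quad\text{and}\quad|\E_{u,v\in U}\phi(u)\psi(v)\omega^{B_P(u,v)}|\leq p^{-r/2}.
$$
\item If every nontrivial combination of the quadratic forms $Q=(Q_1,\ldots,Q_q)$ has rank at least $r$ on $U$, then $\Pr_{u\in U}[Q(x+u)=t]=p^{-q}\pm p^{-r/2}$ for all $t\in\F_p^q$.
\end{enumerate}
\end{lemma}

We also need the usual rank lemma (see \cite{Gr07} and \cite[Section 4]{ST}). The number of iterations in it depends only on $q$.

\begin{lemma}\label{lem:rank}
Let $\rho$ be a growth function. Every factor of complexity $(\ell,q)$ is refined by a factor of complexity $(\ell',q')$ and rank at least $\rho(\ell'+q')$, where $q'\leq q$ and $\ell'+q'\leq\rho_+^{(q)}(\ell+q)$.
\end{lemma}
\begin{proof}
Suppose the current factor has $N$ forms in all, and some nontrivial combination $P$ of its quadratic forms has rank less than $\rho(N)$. Remove one quadratic form occurring in $P$, and add at most $\rk(P)+1$ linear forms which determine $P$. The result is a refinement with at most $\rho_+(N)$ forms. This can happen at most $q$ times.
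\end{proof}

\subsection{Results from the literature}

\begin{fact}[$U^3$ inverse theorem; \cite{GGMT1} for $p=2$, \cite{GGMT2} for odd $p$]\label{fact:u3}
If $\phi:G\to\mathbb{C}$ is $1$-bounded and $\|\phi\|_{U^3}\geq\eta$, where $0<\eta\leq1/2$, then $|\langle\phi,\omega^P\rangle|\geq\eta^{O_p(1)}$ for some quadratic polynomial $P$.
\end{fact}

\begin{fact}[Matrix Hoeffding inequality {\cite[Theorem 1.3]{Tr}}]\label{fact:tropp}
If $X_1,\ldots,X_m$ are independent random Hermitian $d\times d$ matrices of norm at most $1$ with common mean $X$, then $\Pr[\|m^{-1}\sum_iX_i-X\|\geq\theta]\leq2de^{-m\theta^2/32}$ for all $\theta>0$.
\end{fact}

\begin{fact}[Chang's lemma \cite{Ch}]\label{fact:chang}
If $Z\subseteq G$ has density $\alpha>0$ and $\theta\in(0,1)$, then $\{\xi:|\E_{z\in Z}\omega^{\xi\cdot z}|\geq\theta\}$ spans a space of dimension $O(\theta^{-2}\log(2/\alpha))$.
\end{fact}

\begin{fact}[Sauer--Shelah lemma \cite{Sau,Sh}]\label{fact:sauer}
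A subset of $\{0,1\}^m$ with more than $(m+1)^k$ elements projects onto $\{0,1\}^I$ for some $I\subseteq[m]$ of size $k+1$.
\end{fact}

\begin{fact}[Bogolyubov--Ruzsa lemma; see \cite{San}]\label{fact:br}
If $X\subseteq\F_p^q$ is nonempty and $|X+X|\leq C|X|$, then $2X-2X$ contains a subspace of size at least $c|X|$, where $c=c(p,C)>0$.
\end{fact}

\begin{fact}[Zero patterns \cite{RBG}]\label{fact:zero}
Let $g_1,\ldots,g_M$ be polynomials of degree at most $d$ in $v$ variables over a field. As $z$ varies, the set $\{i:g_i(z)=0\}$ takes at most $\binom{Md+v}{v}$ values.
\end{fact}

\section{Juntas and the inverse theorem}\label{sec:inverse}

In this section we prove Theorem \ref{thm:junta}. We first find a quadratic phase which moves a large part of $f$ onto exponentially many frequencies. We then use sampling to pass to a coset of a space of frequencies of polynomial dimension.

Fix $\e,D,(b_y),f$ as in the theorem, and put $L=D+\log(\e^{-1})$. Implied constants in this section may depend on $p$. Define operators on $L^2(G)$ by
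$$
U_y\phi(x)=b_y(x)\phi(x+y),\qquad T=\E_yU_y,\qquad S=T^*T.
$$
The hypothesis says that $\langle Sf,f\rangle\geq\e^2$.

\begin{lemma}\label{lem:operator}
The following hold for all $\phi:G\to\mathbb{C}$ and all quadratic polynomials $P$.
\begin{enumerate}[(a)]
\item $S$ is positive semidefinite, $\tr S\leq1$, and $\|T^*\phi\|_\infty\leq\|\phi\|_2$.
\item $\|\omega^{-P}S(\omega^P\phi)\|_W\leq p^D\|\phi\|_W$.
\item $\|T\phi\|_2\leq p^{D/2}\|\phi\|_{U^3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $T$ is the $1$-bounded function $(x,x')\mapsto b_{x'-x}(x)$, which gives (a). The function $P(x+y)-P(x)$ is affine in $x$. Hence $\omega^{-P}U_y\omega^P$ and its adjoint each consist of a translation and multiplication by a function of $W$-norm at most $p^{D/2}$. This gives (b). Finally, since $\|b_y\overline{b_{y'}}\|_W\leq p^D$,
\begin{align*}
\|T\phi\|_2^2&=\E_{y,y'}\E_xb_y(x)\overline{b_{y'}(x)}\phi(x+y)\overline{\phi(x+y')}\\
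&\leq p^D\E_h\max_\xi|\widehat{\Delta_h\phi}(\xi)|\leq p^D\E_h\|\Delta_h\phi\|_{U^2}\leq p^D\|\phi\|_{U^3}^2.\qedhere
\end{align*}
\end{proof}

\subsection{Finding the quadratic phase}

\begin{proposition}\label{prop:phase}
There are a quadratic polynomial $P$ and a function $w$ such that
$$
\|w\|_2\leq2,\qquad|\langle f,Sw\rangle|\geq\e^4/20,\qquad\|\omega^{-P}w\|_W\leq\exp(O(\e^{-10}L^2)).
$$
\end{proposition}
\begin{proof}
\emph{A spectral gap.} At most $4\e^{-2}$ eigenvalues of $S$ are at least $\e^2/4$. So some interval $(\alpha,\beta)\subseteq[\e^2/4,\e^2/2]$ of length at least $\e^4/20$ contains no eigenvalue. Let $E$ be the span of the eigenvectors with eigenvalue at least $\beta$, and let $\Pi_E$ be the orthogonal projection onto $E$. Then $\dim E\leq4\e^{-2}$ and
\begin{equation}\label{eq:top}
\langle Sf,\Pi_Ef\rangle\geq\e^2-\alpha\geq\e^2/2.
\end{equation}

\emph{A short decomposition.} Let $v\in E$ be a unit vector, and write $v=Su$ with $u\in E$. Then $\|Tu\|_2^2=\langle v,u\rangle\leq4\e^{-2}$, so $\|v\|_\infty\leq2/\e$ by Lemma \ref{lem:operator}(a). Also $\|Tv\|_2\geq\e/2$, so $\|v\|_{U^3}\geq p^{-D/2}\e/2$ by Lemma \ref{lem:operator}(c). Applying Fact \ref{fact:u3} to $\e v/2$, we get
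$$
\max_P|\langle v,\Pi_E\omega^P\rangle|=\max_P|\langle v,\omega^P\rangle|\geq\eta,
$$
where $\eta=\exp(-O(L))\leq1$ does not depend on $v$. By the separating hyperplane theorem, the convex hull of the vectors $z\Pi_E\omega^P$ with $|z|=1$ contains the ball of radius $\eta$ in $E$. Carath\'eodory's theorem, in real dimension $2\dim E$, now gives
\begin{equation}\label{eq:decomp}
\Pi_Ef=\sum_{i=1}^dc_i\Pi_E\omega^{P_i},\qquad d\leq9\e^{-2},\qquad\sum_i|c_i|\leq\eta^{-1}.
\end{equation}

\emph{A polynomial approximation to $\Pi_E$.} Put $\zeta=\eta^2\e^4/1000$, and let
$$
\pi(x)=\sum_{t(\alpha+\beta)/2\leq j\leq t}\binom tjx^j(1-x)^{t-j}.
$$
By Hoeffding's inequality, $\pi$ is within $\exp(-t(\beta-\alpha)^2/2)$ of $0$ on $[0,\alpha]$, and within the same distance of $1$ on $[\beta,1]$. Thus $\|\pi(S)-\Pi_E\|\leq\zeta$ for some integer $t=O(\e^{-8}L)$. The absolute values of the coefficients of $\pi$ sum to at most $3^t$. By Lemma \ref{lem:operator}(b),
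\begin{equation}\label{eq:wiener}
\pi(S)\omega^{P_i}=\omega^{P_i}\phi_i,\quad\text{where }\|\phi_i\|_W\leq(3p^D)^t.
\end{equation}
Choose $r=O(\e^{-8}L^2)$ with $(3p^D)^tp^{-r/2}\leq\zeta$. Suppose $\rk(P_i-P_j)>r$. Expanding $\phi_i$ into characters and using Lemma \ref{lem:sums}(b), we get $|\langle\omega^{P_i}\phi_i,\omega^{P_j}\rangle|\leq\zeta$. Hence
\begin{equation}\label{eq:orth}
|\langle\Pi_E\omega^{P_i},\Pi_E\omega^{P_j}\rangle|=|\langle\Pi_E\omega^{P_i},\omega^{P_j}\rangle|\leq2\zeta.
\end{equation}

\emph{Clustering.} Join $i,j\in[d]$ by an edge if $\rk(P_i-P_j)\leq r$. For each component $I$ of this graph, let $w_I=\sum_{i\in I}c_i\Pi_E\omega^{P_i}$. By \eqref{eq:decomp} and \eqref{eq:orth},
$$
\sum_I\|w_I\|_2^2\leq\|\Pi_Ef\|_2^2+2\zeta\eta^{-2}\leq2.
$$
By \eqref{eq:top}, some component $I$ has $|\langle Sf,w_I\rangle|\geq\e^2/(2d)\geq\e^4/18$. For this $I$, set $w=\sum_{i\in I}c_i\pi(S)\omega^{P_i}$. Then $\|w-w_I\|_2\leq\zeta/\eta\leq\e^4/1000$, which gives the first two conclusions.

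Let $P$ be any one of the $P_i$ with $i\in I$. Since $I$ is connected, $\rk(P_i-P)\leq dr$ for all $i\in I$, so $\omega^{P_i-P}$ is a $(dr+1)$-junta. By \eqref{eq:wiener},
\[
\|\omega^{-P}w\|_W\leq\eta^{-1}(3p^D)^tp^{(dr+1)/2}=\exp(O(\e^{-10}L^2)).\qedhere
\]
\end{proof}

\subsection{Finding the subspace}

\begin{proof}[Proof of Theorem \ref{thm:junta}]
Take $P$ and $w$ from Proposition \ref{prop:phase}. Replace $f$, $w$, and $b_y(x)$ by $\omega^{-P}f$, $\omega^{-P}w$, and $b_y(x)\omega^{P(x+y)-P(x)}$. This conjugates $U_y$ and $S$ by $\omega^P$, and each $b_y$ is now a $(D+1)$-junta. We still have $\tr S\leq 1$, $\|w\|_2\leq2$, and $|\langle f,Sw\rangle|\geq\e^4/20$. By Lemma \ref{lem:operator}(b), we also have $\|w\|_W,\|Sw\|_W\leq H$ for some $H=\exp(O(\e^{-10}L^2))$.

Put $\theta=\e^4/1000$. Let $\Sigma$ be the set of $\xi$ at which $|\hat w|$ or $|\widehat{Sw}|$ is at least $\theta^2/H$, and let $\Pi$ be the orthogonal projection onto the characters with frequency in $\Sigma$. Then $|\Sigma|\leq2H^2\theta^{-2}$, and by Parseval, $\|w-\Pi w\|_2\leq\theta$ and $\|Sw-\Pi Sw\|_2\leq\theta$. So $S_0=\Pi S\Pi$ satisfies
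$$
|\langle f,S_0w\rangle|\geq\e^4/20-2\theta.
$$

The operator $S_0$ is the mean, over random $y,y'$, of the Hermitian contractions
$$
\tfrac12\Pi(U_y^*U_{y'}+U_{y'}^*U_y)\Pi.
$$
These are supported on a space of dimension $|\Sigma|$. By Fact \ref{fact:tropp}, some average $\widetilde S$ of $m=O(\theta^{-2}\log(2|\Sigma|))=O(\e^{-18}L^2)$ of them satisfies $\|\widetilde S-S_0\|\leq\theta$. The $2m$ juntas involved are all invariant under a subspace $V$ with
$$
\codim V\leq2m(D+1)=O(\e^{-18}L^3)=O(D^3\e^{-19}).
$$

Let $\tau_v$ denote translation by $v$. As $\Pi$ commutes with all translations, $\widetilde S$ commutes with $\tau_v$ for $v\in V$. Therefore $S_1=\E_{v\in V}\tau_vS_0\tau_{-v}$ is also within $\theta$ of $\widetilde S$, and
$$
|\langle f,S_1w\rangle|\geq\e^4/20-6\theta\geq\e^4/25.
$$
For each coset $c$ of $V^\perp$, let $\Pi_c$ project onto the frequencies in $c$. Then $S_1=\sum_c\Pi_cS_0\Pi_c$. The summands are positive semidefinite, so their norms sum to at most $\tr S_0\leq1$. It follows that
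$$
\e^4/25\leq\sum_c\|\Pi_cf\|_2\,\|\Pi_cS_0\Pi_c\|\,\|w\|_2\leq2\max_c\|\Pi_cf\|_2.
$$
If $c=\xi+V^\perp$, then $\|\Pi_cf\|_2=\|\E(f\omega^{-\xi\cdot x}|V)\|_2$. So for a maximizing $c$, the polynomial $P(x)+\xi\cdot x$ and the subspace $V$ work for the original $f$.
\end{proof}

\section{An initial factor of polynomial complexity}\label{sec:initial}

In this section we carry out Step 2. The key point is that for any $k+1$ translates of $A$, a junta can name a membership pattern which is almost never the true one.

\subsection{Predicting a missing pattern}
Let $\Omega$ be a finite set with $|\Omega|\geq2$. A \emph{line} in $\Omega^m$ is a set obtained by fixing all coordinates but one. We say $\calH\subseteq\Omega^m$ \emph{fills} $I\subseteq[m]$ if it projects onto $\Omega^I$. The next lemma is due to Haussler, Littlestone, and Warmuth \cite{HLW} when $|\Omega|=2$ (compare \cite{CP} for larger alphabets). A proof is in the Appendix.

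\begin{lemma}\label{lem:lines}
If $\calH\subseteq\Omega^m$ fills no set of size $k+1$, then it contains at most $k|\calH|$ lines.
\end{lemma}

\begin{lemma}\label{lem:missing}
Let $k\geq1$ and $\eta\in(0,1)$. Suppose $\Phi:G\to\Omega$ is such that for all $x_1,\ldots,x_{k+1}\in G$, the map $z\mapsto(\Phi(x_i+z))_i$ is not onto $\Omega^{k+1}$. Then there is an $O_{k,|\Omega|}(\eta^{-3})$-junta $\psi:G\to\Omega$ with $\Pr_x[\Phi(x)=\psi(x)]\leq\eta$.
\end{lemma}
\begin{proof}
Let $m=\lceil4k/\eta\rceil$. Given $x_1,\ldots,x_m\in G$, let $\mu$ be the distribution of $(\Phi(x_i+z))_{i\leq m}$ for random $z$. Applying Lemma \ref{lem:lines} to the sets $\{h:\mu(h)>t\}$ and integrating over $t>0$ gives
$$
\sum_{\text{lines }e}\ \min_{h\in e}\mu(h)\leq k.
$$
If the $x_i$ are random, then by symmetry the lines in the last direction contribute at most $k/m\leq\eta/4$ on average. Hence we can fix $x_1,\ldots,x_{m-1}$ so that
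$$
\sum_Z\frac{|Z|}{|G|}\,\E_x\min_{s\in\Omega}\Pr_{z\in Z}[\Phi(x+z)=s]\leq\eta/4,
$$
where $Z$ runs over the nonempty fibres of $z\mapsto(\Phi(x_i+z))_{i<m}$. The fibres of density at least $|\Omega|^{-m}$ cover at least half of $G$. So for one such fibre $Z$, the functions $g_s(x)=\Pr_{z\in Z}[\Phi(x+z)=s]$ satisfy $\E_x\min_sg_s(x)\leq\eta/2$.

Apply Fact \ref{fact:chang} to $Z$ with $\theta=\eta/(2|\Omega|)$, and let $V$ be the annihilator of the resulting set of frequencies. Then $\codim V=O_{k,|\Omega|}(\eta^{-3})$, and $\|g_s-\E(g_s|V)\|_2\leq\theta$ by Parseval. Put $h_s=\E(1_{\Phi=s}|V)$, so that $\E(g_s|V)(x)=\E_{z\in Z}h_s(x+z)$. Then
$$
\E_x\min_sh_s(x)=\E_x\E_{z\in Z}\min_sh_s(x+z)\leq\E_x\min_s\E(g_s|V)(x)\leq\eta/2+|\Omega|\theta=\eta.
$$
On each coset of $V$, let $\psi$ take a value $s$ which minimizes $h_s$.
\end{proof}

\subsection{The energy increment}

\begin{proposition}\label{prop:initial}
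Let $k\geq1$ and $\delta\in(0,1)$. Every $A\subseteq G$ with $\VC_2(A)\leq k$ is $\delta$-approximated by a factor of complexity $(\ell,q)$ with $\ell+q=O_{p,k}(\delta^{-36(k+1)})$.
\end{proposition}
\begin{proof}
Put $K=k+1$, $\eta=\delta^K/2$, and $\e=\delta^K/(K2^{K+1})$. For $\bar y\in G^K$, define $\Phi_{\bar y}:G\to\{0,1\}^K$ by $\Phi_{\bar y}(x)=(1_A(x+y_j))_{j\leq K}$. As there is no shattered $K\times K$ grid, Lemma \ref{lem:missing} applies to $\Phi_{\bar y}$. It gives a $D$-junta $\psi_{\bar y}$, with $D=O_k(\e^{-3})$. For a real number $u$, write $u^{[1]}=u$ and $u^{[0]}=1-u$. The conclusion of the lemma then implies
\begin{equation}\label{eq:small}
\sum_{s\in\{0,1\}^K}\E_{\bar y,x}1[\psi_{\bar y}(x)=s]\prod_{j=1}^K1_A(x+y_j)^{[s_j]}\leq\delta^K/2.
\end{equation}

Suppose a factor $\calB$ does not $\delta$-approximate $A$. Let $g=\E(1_A|\calB)$ and $f=1_A-g$. The set $\{g\geq1/2\}$ is a union of atoms, and it differs from $A$ on a set of density $\E\min(g,1-g)$. So this last quantity exceeds $\delta$. Since $g^{[0]},g^{[1]}\geq\min(g,1-g)$ and the $y_j$ are independent,
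\begin{equation}\label{eq:large}
\sum_{s\in\{0,1\}^K}\E_{\bar y,x}1[\psi_{\bar y}(x)=s]\prod_{j=1}^Kg(x+y_j)^{[s_j]}\geq\big(\E\min(g,1-g)\big)^K>\delta^K.
\end{equation}
Subtract \eqref{eq:small} from \eqref{eq:large}, and change $g$ to $1_A$ one coordinate at a time. This writes the difference as a sum of $K2^K$ terms. Hence for some $s$ and $j$,
$$
\big|\E_{\bar y,x}1[\psi_{\bar y}(x)=s]\,\phi_{\bar y}(x)f(x+y_j)\big|\geq\e,
$$
where $\phi_{\bar y}$ is $1$-bounded and does not depend on $y_j$. Fix the other coordinates of $\bar y$ so that this inequality persists. By Cauchy--Schwarz in $x$, the hypothesis of Theorem \ref{thm:junta} holds with $b_{y_j}=1[\psi_{\bar y}=s]$.

Let $P$ and $V$ be given by that theorem. Form $\calB'$ by adding to $\calB$ the quadratic and linear parts of $P$, together with linear forms defining $V$. This adds $O_{p,k}(\e^{-28})$ forms. The function $\chi=\omega^P\E(f\omega^{-P}|V)$ is constant on the atoms of $\calB'$, and $\langle f,\chi\rangle=\|\chi\|_2^2$. Therefore
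$$
\|\E(1_A|\calB')\|_2^2-\|\E(1_A|\calB)\|_2^2=\|\E(f|\calB')\|_2^2\geq\|\chi\|_2^2\geq\e^8/2500.
$$
Starting from the trivial factor, we can do this at most $2500\e^{-8}$ times. The final factor $\delta$-approximates $A$ and has $O_{p,k}(\e^{-36})$ forms.
\end{proof}

\section{Reducing the quadratic complexity}\label{sec:reduce}

Applying Lemma \ref{lem:rank} to the factor from Proposition \ref{prop:initial} would cost an exponential, even for linear $\rho$. The following proposition lets us remove most of the quadratic forms first.

\begin{proposition}\label{prop:reduce}
Let $k\geq1$ and $\kappa\in(0,1]$, and let $\delta>0$ be sufficiently small in terms of $p,k,\kappa$. Suppose $\VC_2(A)\leq k$, and $A$ is $\delta^2$-approximated by a factor with at most $N$ forms in all, where $N\geq1$ is an integer. Then $A$ is $\delta$-approximated by a factor with at most $N^3\delta^{-2}$ linear forms and at most $(k+\kappa)\log_p(\delta^{-1})$ quadratic forms.
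\end{proposition}

For the rest of this section we assume these hypotheses. Let $(\calL,\calQ)$ be the given factor, and let $Y_0$ be a union of its atoms such that $E=A\Delta Y_0$ has density at most $\delta^2$. Set
$$
K=k+1,\quad J=K2^{K^2},\quad\nu=\frac{\kappa}{4k},\quad\theta=\delta^{1+\nu},\quad m=\lceil\delta^{-1-2\nu}\rceil,\quad\zeta=p^{-3Nm}.
$$
Note that $m\leq2\delta^{-3/2}$. Since $\delta$ is small, for all $0\leq q\leq N$ we have
\begin{equation}\label{eq:zeta}
\zeta\leq p^{-q}/2,\qquad2p^{q(m+1)}\zeta\leq\delta^2,\qquad(J+1)\zeta<p^{-qJ}/8.
\end{equation}

\subsection{Separating the low rank forms}
Let $\calM=\Span(\calQ)$, and start with $V$ equal to the common kernel of $\calL$. While some $P\in\calM$ has rank strictly between $0$ and $10Nm$ on $V$, replace $V$ by the radical of $B_P$ on $V$. Each replacement enlarges the space $\calM_0$ of forms in $\calM$ of rank $0$ on $V$. So the process stops within $N$ steps, with $\codim V\leq11N^2m$.

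Let $P_1,\ldots,P_a$ be a basis of the final $\calM_0$, and let $Q=(Q_1,\ldots,Q_q)$ be a basis of a complement of $\calM_0$ in $\calM$. Write $B=(B_{Q_1},\ldots,B_{Q_q})$. On any subspace of $V$ of codimension at most $2Nm$ in $V$, every nontrivial combination of $Q$ has rank at least $6Nm$. On such subspaces, Lemma \ref{lem:sums}(b) and (c) therefore apply with error $\zeta$.

Define $\sigma(y)=(y+V,P_1(y),\ldots,P_a(y))$. For each $i$, the map $v\mapsto P_i(y+v)-P_i(y)$ is linear on $V$ and depends only on $y+V$. Hence the fibre of $\sigma$ through $y$ is $y+V_y$, where $V_y$ is a subspace of codimension at most $N$ in $V$ which depends only on $y+V$. Also $\rk(P_i)\leq2\codim V$. By Lemma \ref{lem:sums}(a), the number of linear forms needed to determine $\sigma$ is at most
\begin{equation}\label{eq:sigma}
11N^2m+N(22N^2m+1)\leq N^3\delta^{-2}.
\end{equation}
We will add these forms only at the end, since restricting to their kernel could destroy the rank of $Q$.

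There is a $\{0,1\}$-valued function $F$ on $\sigma(G)\times\F_p^q$ with $1_{Y_0}(y)=F(\sigma(y),Q(y))$. By Lemma \ref{lem:sums}(c), on each fibre of $\sigma$,
\begin{equation}\label{eq:equi}
\text{$Q$ takes each value with probability between $\tfrac12p^{-q}$ and $\tfrac32p^{-q}$.}
\end{equation}
For $t\in\F_p^q$ and $\gamma\geq0$, define
$$
d(t)=\Pr_{y\in G,\,s\in\F_p^q}[F(\sigma(y),s)\neq F(\sigma(y),s+t)],\qquad\Stab(\gamma)=\{t:d(t)\leq\gamma\}.
$$
Then $d(0)=0$, $d(-t)=d(t)$, and $d(t+t')\leq d(t)+d(t')$. Writing $F_y(t)=F(\sigma(y),Q(y)+t)$, we have by \eqref{eq:equi} that
\begin{equation}\label{eq:sep}
\Pr_y[F_y(t)\neq F_y(t')]\geq d(t-t')/2.
\end{equation}

\subsection{The stabilizer is large}
Given $\bar y\in G^m$ and $t\in\F_p^q$, put
$$
V^*=\bigcap_{j\leq m}V_{y_j},\quad U=\{v\in V^*:B(y_j,v)=0\text{ for all }j\},\quad U_t=\{v\in U:Q(v)=t\}.
$$
The codimension of $U$ in $V$ is at most $2Nm$, so $\frac12p^{-q}\leq|U_t|/|U|\leq\frac32p^{-q}$. If $v\in U_t$, then $\sigma(y_j+v)=\sigma(y_j)$ and $Q(y_j+v)=Q(y_j)+t$. Thus $1_{Y_0}(y_j+v)=F_{y_j}(t)$.

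Call $v\in U$ \emph{clean} if $y_j+v\notin E$ for all $j\leq m$. Call $t$ \emph{good} (for $\bar y$) if at most $|U_t|/(4J)$ elements of $U_t$ are not clean. The \emph{trace} of $t$ is $(F_{y_j}(t))_{j\leq m}\in\{0,1\}^m$.

\begin{lemma}\label{lem:good}
For random $\bar y\in G^m$, each fixed $t$ is good with probability at least $3/4$.
\end{lemma}
\begin{proof}
Fix $j\leq m$. Condition on the cosets $y_i+V$, which determine $V^*$, and then on the cosets $C_i=y_i+V^*$. The $y_i$ are now independent and uniform in the $C_i$. Let $\alpha$ be the density of $E$ on $C_j$. The mean of $\alpha$ over the conditioning is $\Pr[y_j\in E]\leq\delta^2$.

For $v$ uniform in $V^*$, the probability that $v\in U_t$ and $y_j+v\in E$ is
$$
p^{-q(m+1)}\sum_{\lambda_0,\ldots,\lambda_m\in\F_p^q}\E_{\bar y,v}1_E(y_j+v)\,\omega^{\lambda_0\cdot(Q(v)-t)+\sum_{i\geq1}\lambda_i\cdot B(y_i,v)}.
$$
Make the substitution $y_j\mapsto y_j-v$. This turns $1_E(y_j+v)$ into $1_E(y_j)$, and changes the phase only by a function of $v$. If $\lambda_i\neq0$ for some $i\geq1$, then the bilinear estimate of Lemma \ref{lem:sums}(b), in the variables $y_i$ and $v$, bounds the term by $\zeta$. If only $\lambda_0$ is nonzero, the first estimate there does the same. The probability is therefore at most $p^{-q(m+1)}\alpha+\zeta$.

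For every $\bar y$ we have $|U_t|\geq\frac12p^{-q(m+1)}|V^*|$. Removing the conditioning and using \eqref{eq:zeta}, we get
$$
\E_{\bar y}\Pr_{v\in U_t}[y_j+v\in E]\leq2\delta^2+2p^{q(m+1)}\zeta\leq3\delta^2.
$$
Sum over $j$ and apply Markov's inequality. The probability that $t$ is not good is at most $12Jm\delta^2\leq1/4$.
\end{proof}

\begin{lemma}\label{lem:traces}
For every $\bar y\in G^m$, the good elements of $\F_p^q$ have at most $(m+1)^k$ distinct traces.
\end{lemma}
\begin{proof}
Suppose not. By Fact \ref{fact:sauer}, after reordering $\bar y$, the traces of good elements realize every pattern on the first $K$ coordinates. For each of the $J$ pairs $(i,S)$ with $i\in[K]$ and $S\subseteq[K]^2$, choose a good $t_{iS}$ such that for $j\leq K$, $F_{y_j}(t_{iS})=1$ exactly when $(i,j)\in S$.

Choose elements $x_i$ and $z_S$ of $U$ independently at random. For any pair $(i,S)$ and any $X\subseteq U$, we claim that
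$$
\Pr\big[x_i+z_S\in X,\ Q(x_{i'}+z_{S'})=t_{i'S'}\text{ for all }(i',S')\neq(i,S)\big]=p^{-q(J-1)}\frac{|X|}{|U|}\pm\zeta.
$$
To see this, expand the $J-1$ equations into characters. A term with a nonzero frequency $\lambda$ at $(i',S')$ contains the factor $\omega^{\lambda\cdot B(x_{i'},z_{S'})}$, and no other factor in it depends on both $x_{i'}$ and $z_{S'}$. Lemma \ref{lem:sums}(b) bounds its average by $\zeta$, which proves the claim.

Taking $X=U_{t_{iS}}$ shows that all $J$ equations $Q(x_i+z_S)=t_{iS}$ hold with probability at least $\frac12p^{-qJ}-\zeta$. Now take $X$ to be the set of elements of $U_{t_{iS}}$ which are not clean, and sum over $(i,S)$. The probability that all the equations hold while some $x_i+z_S$ is not clean is at most $\frac38p^{-qJ}+J\zeta$. By \eqref{eq:zeta}, there is a choice for which each $x_i+z_S$ is a clean element of $U_{t_{iS}}$. Then
$$
1_A(x_i+y_j+z_S)=1_{Y_0}(x_i+y_j+z_S)=F_{y_j}(t_{iS})
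$$
for all $i,j\leq K$ and all $S$. This is a shattered $K\times K$ grid, a contradiction.
\end{proof}

\begin{lemma}\label{lem:stab}
We have $|\Stab(\theta)|\geq p^q/M$, where $M=4(m+1)^k$.
\end{lemma}
\begin{proof}
Otherwise we can greedily choose $\calT\subseteq\F_p^q$ of size $M$ with $d(t-t')>\theta$ for all distinct $t,t'\in\calT$. Choose $\bar y$ at random. By \eqref{eq:sep}, the probability that some two elements of $\calT$ have the same trace is at most $M^2e^{-m\theta/2}\leq M^2\exp(-\delta^{-\nu}/2)\leq1/4$. By Lemma \ref{lem:good} and Markov's inequality, at least half of $\calT$ is good with probability at least $1/2$. So for some $\bar y$ the good elements have at least $2(m+1)^k$ traces, contradicting Lemma \ref{lem:traces}.
\end{proof}

We finish by finding a subspace inside a stabilizer, as in \cite{AFZ,TW2}.

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
Let $I=\lfloor\log_2(\delta^{-\nu}/16)\rfloor$. By Lemma \ref{lem:stab}, there is $0\leq i<I$ with
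$$
|\Stab(2^{i+1}\theta)|\leq M^{1/I}|\Stab(2^i\theta)|,
$$
and $M^{1/I}=O_{k,\kappa}(1)$. So $X=\Stab(2^i\theta)$ satisfies $|X+X|=O_{k,\kappa}(|X|)$. Fact \ref{fact:br} gives a subspace $H\subseteq2X-2X\subseteq\Stab(\delta/8)$ whose codimension in $\F_p^q$ is at most
$$
\log_pM+O_{p,k,\kappa}(1)=(k+\kappa/2)\log_p(\delta^{-1})+O_{p,k,\kappa}(1)\leq(k+\kappa)\log_p(\delta^{-1}).
$$

Let $F'(\sigma(y),s)$ be a majority value of $F(\sigma(y),\cdot)$ on $s+H$, with one choice made for each coset. Since $\min(u,1-u)\leq2u(1-u)$ on $[0,1]$, we have
$$
\Pr_{y,s}[F(\sigma(y),s)\neq F'(\sigma(y),s)]\leq\E_{t\in H}d(t)\leq\delta/8.
$$
Put $Y=\{y:F'(\sigma(y),Q(y))=1\}$. By \eqref{eq:equi}, $|A\Delta Y|\leq(\delta^2+3\delta/16)|G|\leq\delta|G|$. Membership in $Y$ is determined by the linear forms counted in \eqref{eq:sigma}, together with the quadratic forms $\lambda\cdot Q$ for $\lambda$ in a basis of $H^\perp$.
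\end{proof}

\section{Putting it all together}\label{sec:sumup}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:initial}, $A$ is $\delta^2$-approximated by a factor with at most $N=O_{p,k}(\delta^{-72(k+1)})$ forms. By Proposition \ref{prop:reduce}, $A$ is then $\delta$-approximated by a factor with at most $q_0$ quadratic forms and $O_{p,k}(\delta^{-216(k+1)-2})$ linear forms. As $216(k+1)+2\leq434k$ and $\delta$ is small, this factor has at most $\delta^{-500k}$ forms in all. Now apply Lemma \ref{lem:rank}. A refinement of a factor which $\delta$-approximates $A$ also does so, and (1)--(3) follow.

Suppose $\rho(x)\leq Cx^d$ for $x\geq1$. If $d=1$, then $\rho_+(x)\leq(1+C)x$ for $x\geq1$, so $\ell\leq(1+C)^{q_0}\delta^{-500k}$. If $d\geq2$, then $(1+C)\rho_+(x)\leq((1+C)x)^d$ for $x\geq1$, so $\ell\leq((1+C)\delta^{-500k})^{d^{q_0}}$. Substituting the value of $q_0$ gives the stated bounds.
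\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower} by means of two constructions. Throughout, $k\geq10$ and $\delta$ is sufficiently small in terms of $p$ and $k$.

\subsection{A set which needs many forms}
In the first construction, one block of coordinates selects which coordinate of a second block must vanish. The permitted selections form a random subspace evasive set, as in \cite{PR}.

\begin{proof}[Proof of Theorem \ref{thm:lower}(1)]
Let $s=\lfloor(k-1)/2\rfloor$ and $m=2s+2$, so that $10\leq m\leq k+1$. Choose an integer $b$ such that $\alpha=p^{-b}$ satisfies $4p\delta\leq\alpha<4p^2\delta$, and let $a=bs$.

Form $U\subseteq\F_p^a$ by including each point independently with probability $\alpha$. For $r\leq4m$, the probability that some affine subspace of dimension $r$ contains more than $s(r+1)$ points of $U$ is at most $p^{a(r+1)}2^{p^r}\alpha^{s(r+1)+1}=O_{p,k}(\alpha)$. Also $|U|\geq\alpha p^a/2$ with probability tending to $1$ as $\delta\to0$. So we may fix $U$ such that $|U|\geq\alpha p^a/2=\alpha^{1-s}/2$ and
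\begin{equation}\label{eq:evasive}
|U\cap Z|\leq s(r+1)\text{ for every affine subspace $Z$ of dimension $r\leq4m$.}
\end{equation}
Write $G=\F_p^a\times\F_p^{n-a}$, and index $|U|$ of the last $n-a$ coordinates by the elements of $U$. Let
$$
A=\{(u,x):u\in U\text{ and }x(u)=0\}.
$$

\emph{The dimension.} Suppose the points $(u_i,x_i)$ and $(v_j,y_j)$ form a shattered $m\times m$ grid, with witnesses $c_S=(w_S,z_S)$. Let $\Theta=\{u_i+v_j:i,j\in[m]\}$. If $u_i=u_{i'}$ and $v_j=v_{j'}$ with $i\neq i'$ and $j\neq j'$, then by linearity, any realized pattern containing three pairs from $\{i,i'\}\times\{j,j'\}$ contains the fourth. So either the $u_i$ are distinct or the $v_j$ are, and $|\Theta|\geq m$. On the other hand, $\Theta$ has affine dimension at most $2m-2$ and has a translate inside $U$. By \eqref{eq:evasive}, $|\Theta|\leq s(2m-1)\leq m^2-2m$.

For each $\vartheta\in\Theta$, fix a representative pair $(i',j')$ with $u_{i'}+v_{j'}=\vartheta$. Suppose $S$ contains all the representatives. Then $\Theta+w_S\subseteq U$. Moreover, a pair $(i,j)$ with $u_i+v_j=\vartheta$ lies in $S$ exactly when $(x_i+y_j-x_{i'}-y_{j'})(\vartheta+w_S)=0$. Thus $w_S$ determines $S$. It follows that at least $2^{m^2-|\Theta|}\geq4^m\geq2m^5$ elements $w$ satisfy $\Theta+w\subseteq U$.

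For each $w$, there are at most $m^4$ elements $w'$ such that $\Theta+w'$ meets $\Theta+w$. So $U$ contains $2m$ pairwise disjoint translates of $\Theta$. Their union has at least $2m^2$ points and affine dimension at most $4m-3$. As $s(4m-2)<2m^2$, this contradicts \eqref{eq:evasive}. Hence $\VC_2(A)\leq m-1\leq k$.

\emph{The complexity.} Suppose $|A\Delta Y|\leq\delta|G|$, where $Y$ is a union of atoms of a factor with $N=\ell+q$ forms. Each of these forms $P$ satisfies
$$
P(u,x)=P(u,0)+P(0,x)+B_P((u,0),(0,x)),
$$
and the last term is linear in $u$. So there is one map $\Psi:\F_p^{n-a}\to\F_p^{N(a+1)}$ such that for every $u$, the value $1_Y(u,x)$ is a function of $\Psi(x)$.

For random $x$, the variables $X_u=1[x(u)=0]$ with $u\in U$ are independent with mean $1/p$. The probability that $1_Y(u,x)\neq X_u$, averaged over $u\in U$, is at most $\delta p^a/|U|\leq1/(2p)$. Write $\mathbf{H}$ for Shannon entropy and $h$ for the binary entropy function. By Fano's inequality and the concavity of $h$,
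$$
N(a+1)\log p\geq\mathbf{H}(\Psi)\geq\sum_{u\in U}\big(\mathbf{H}(X_u)-\mathbf{H}(X_u|\Psi)\big)\geq|U|\big(h(1/p)-h(1/(2p))\big).
$$
Thus $N\geq c\,\delta^{1-s}/\log(\delta^{-1})$ for some $c=c(p,k)>0$. Since $s-1\geq(k-4)/2$, this gives $N\geq\delta^{-(k-5)/2}$.
\end{proof}

\subsection{A set with quadratic forms at many scales}
The second construction pulls back a quadric along quadratic forms of prescribed ranks. Let $g=2h+1$ be the largest odd integer with $10g\leq k+1$, so that $g\geq k/28$. Let $s$ be the largest integer with $32\delta p^s<1$, and put $\K=\F_{p^s}$ and $q_1=gs$. For small $\delta$ we have $q_1\geq(k/30)\log_p(\delta^{-1})$, $q_1\geq8$, and $|\K|\geq4$. Identify $\K^g$ linearly with $\F_p^{q_1}$, and let
$$
\Gamma=\{(a,b,c)\in\K^h\times\K^h\times\K:c=a\cdot b\}.
$$
Call $\lambda\in\F_p^{q_1}$ \emph{generic} if the corresponding character is nontrivial in the coordinate $c$. At least three quarters of all $\lambda$ are generic. For these, summing over $a$ leaves only one value of $b$, so
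\begin{equation}\label{eq:flat}
|\hat1_\Gamma(\lambda)|^2=|\K|^{-2h-2}=|\K|^{-1}p^{-q_1}\geq p^{-2q_1}.
\end{equation}

Let $r_1,\ldots,r_{q_1}\geq3q_1+4$ be even integers, to be chosen later. Let $Q_i$ be the form $x_1x_2+x_3x_4+\cdots$ on a block of $r_i$ coordinates, with disjoint blocks for different $i$. With $Q=(Q_1,\ldots,Q_{q_1})$, we have $\rk(\lambda\cdot Q)=\sum_{i:\lambda_i\neq0}r_i$. Our set is $A=Q^{-1}(\Gamma)$.

\begin{lemma}\label{lem:dim}
$\VC_2(A)\leq k$.
\end{lemma}
\begin{proof}
Let $m=10g\leq k+1$, fix $a_1,\ldots,a_m,b_1,\ldots,b_m\in G$, and write $B=(B_{Q_i})_i$. For any $c\in G$,
$$
Q(a_i+b_j+c)=Q(a_i+b_j)+u_i+v_j,\quad\text{where }u_i=Q(c)+B(a_i,c),\ v_j=B(b_j,c).
$$
So the pattern of $c$ is a zero pattern of $m^2$ polynomials of degree at most $2$ over $\K$, in the $2mg=m^2/5$ coordinates of the $u_i$ and $v_j$. By Fact \ref{fact:zero}, the number of patterns is at most $\binom{11m^2/5}{m^2/5}\leq(11e)^{m^2/5}<2^{m^2}$.
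\end{proof}

\begin{lemma}\label{lem:spectrum}
Suppose $|A\Delta Y|\leq\delta|G|$, and let $\Lambda=\{\lambda\in\F_p^{q_1}:|\langle1_Y,\omega^{\lambda\cdot Q}\rangle|>p^{-q_1-2}\}$. Then $|\Lambda|>p^{q_1}/2$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:sums}(b), distinct phases $\omega^{\lambda\cdot Q}$ have inner product at most $p^{-3q_1/2-2}$ in modulus. Their Gram matrix therefore has norm at most $2$, and
$$
\sum_\lambda|\langle1_A-1_Y,\omega^{\lambda\cdot Q}\rangle|^2\leq2\delta.
$$
Since $\sum_\lambda|\hat1_\Gamma(\lambda)|\leq p^{q_1/2}$, we also have $\langle1_A,\omega^{\lambda\cdot Q}\rangle=\hat1_\Gamma(\lambda)\pm p^{-q_1-2}$. By \eqref{eq:flat}, each generic $\lambda\notin\Lambda$ contributes at least $|\hat1_\Gamma(\lambda)|^2/4$ to the displayed sum. If $|\Lambda|\leq p^{q_1}/2$, there are at least $p^{q_1}/4$ such $\lambda$. Then $2\delta\geq1/(16|\K|)$, contrary to the choice of $s$.
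\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(2) and (3)]
Suppose $\calB=(\calL,\calQ)$ has complexity $(\ell,q)$, and let $Y$ be a union of its atoms with $|A\Delta Y|\leq\delta|G|$. Take $\Lambda$ as in Lemma \ref{lem:spectrum}, and put $N=\ell+q$ and $R=N+2q_1+4$. Fourier expansion on $\F_p^N$ gives
\begin{equation}\label{eq:Y}
1_Y=\sum_{\xi\in\F_p^\ell,\ \mu\in\F_p^q}c_{\xi,\mu}\,\omega^{\xi\cdot\calL+\mu\cdot\calQ},\qquad\sum|c_{\xi,\mu}|^2\leq1.
\end{equation}
In particular $\sum|c_{\xi,\mu}|\leq p^{N/2}$. By Lemma \ref{lem:sums}(b), for each $\lambda\in\Lambda$ there is $\mu(\lambda)\in\F_p^q$ with $\rk(\lambda\cdot Q-\mu(\lambda)\cdot\calQ)\leq R$. This has two consequences.
\begin{enumerate}[(i)]
\item If every $r_i$ exceeds $2R$, then $q\geq q_1$. Indeed, $\lambda\mapsto\mu(\lambda)$ is then injective, so $p^q>p^{q_1}/2$.
\item For each $i$, either $r_i\leq2R$ or $\calB$ has rank at most $r_i+2R$. Indeed, $\Lambda-\Lambda=\F_p^{q_1}$, so $\rk(Q_i-\mu\cdot\calQ)\leq2R$ for some $\mu$. The two cases are $\mu=0$ and $\mu\neq0$.
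\end{enumerate}

For (3), take every $r_i$ larger than $2M+6q_1+8$. If $\ell\leq M$ and $q<q_1$, then every $r_i$ exceeds $2R$, contradicting (i).

For (2), let $N_i=\rho_-^{(i)}(q_1)$ for $0\leq i\leq q_1$, and take $r_i=8N_i$ for $i\geq1$. Since $\rho(x)\geq32x$, we have $N_i\geq2N_{i-1}$, so every $r_i$ is at least $16q_1$. Assume $\calB$ has rank at least $\rho(N)$. If $N<q_1$, then $2R<16q_1$, contradicting (i). So $N\geq q_1\geq8$, and hence $2R\leq7N$. If $N_{i-1}\leq N<N_i$ for some $i\in[q_1]$, then $r_i>2R$, and (ii) gives
$$
16N_i\leq\rho(N_{i-1})\leq\rho(N)\leq r_i+2R<15N_i,
$$
which is impossible. Therefore $N\geq N_*:=N_{q_1}$.

It remains to pass from $N$ to $\ell$. As $|\Lambda|>p^{q_1-1}$, some $\lambda\in\Lambda$ has nonzero last coordinate. Then $8N_*\leq\rk(\lambda\cdot Q)\leq16N_*\leq16N$. For $\mu\neq0$ it follows that $\rk(\lambda\cdot Q-\mu\cdot\calQ)\geq32N-16N$. Treating the terms of \eqref{eq:Y} with $\mu=0$ and $\mu\neq0$ separately, we get
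$$
p^{-q_1-2}<|\langle1_Y,\omega^{\lambda\cdot Q}\rangle|\leq p^{\ell/2-4N_*}+p^{N/2-8N}.
$$
If $\ell<N_*$, the right side is at most $2p^{-3N_*}\leq p^{-q_1-2}$. So $\ell\geq N_*\geq\rho_-^{(q_1)}(1)$. In both parts, $\VC_2(A)\leq k$ by Lemma \ref{lem:dim}.
\end{proof}

\section{Appendix}

We give here the two proofs postponed earlier.

\begin{proof}[Proof of Lemma \ref{lem:sums}]
For $w$ in the radical of $B_P$, we have $P(x+w)-P(x)=P(w)-P(0)$, and this is additive in $w$. So $P$ is invariant under a subspace of codimension at most $1$ in the radical, which proves (a). By Cauchy--Schwarz, the square of each quantity in (b) is at most $\E_{h\in U}|\E_{u\in U}\omega^{B_P(u,h)}|\leq p^{-r}$. For (c), write the probability as $p^{-q}\sum_\lambda\E_{u\in U}\omega^{\lambda\cdot(Q(x+u)-t)}$ and apply (b) to the terms with $\lambda\neq0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lines}]
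We use induction on $m$, for all $k\geq0$ at once. If $m=0$ or $k=0$, then $\calH$ contains no line. Otherwise put $a=|\Omega|$, and for $i\in[a]$ let $\calH_i\subseteq\Omega^{m-1}$ be the set of points with at least $i$ extensions in $\calH$. Then $\sum_i|\calH_i|=|\calH|$. No $\calH_i$ fills a set of size $k+1$, and $\calH_a$ fills no set of size $k$.

There are exactly $|\calH_a|$ lines of $\calH$ in the last direction. Every other line of $\calH$ has the form $e\times\{s\}$ for a line $e\subseteq\Omega^{m-1}$. If a given $e$ occurs with $j$ values of $s$, then $e$ lies in each of $\calH_1,\ldots,\calH_j$. By induction, the number of lines in $\calH$ is at most
\[
|\calH_a|+(k-1)|\calH_a|+k\sum_{i<a}|\calH_i|=k|\calH|.\qedhere
\]
\end{proof}

\end{document}
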